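\documentclass[a4paper,10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage{booktabs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\begin{document}
\title{Equiangular subspaces with a fixed chordal distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Subspaces of a common dimension $r$ in $\mathbb{R}^d$ are called equichordal if any two of them have the same squared chordal distance $\delta$. The order of growth in $d$ of their maximum number is determined for every $r\geq2$ and every $\delta$. It is quadratic if $\delta\in\{1,\dots,r-1\}$, and linear otherwise. In the linear case the slope is found up to a factor depending only on $r$, and, in contrast with equiangular lines, it is an unbounded function of $\delta$. It is also shown that for $\delta=1$ Gerzon's bound is attained up to a factor $1-O(1/r)$ in infinitely many dimensions.
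\end{abstract}
\maketitle

\section{Introduction}
We study equidistant sets in real Grassmannians. Let $d\geq r\geq1$ be integers, and let $U,U'\subseteq\mathbb{R}^d$ be $r$-dimensional subspaces with orthogonal projections $P,P'$ and principal angles $\theta_1,\dots,\theta_r$. Their squared chordal distance \cite{CHS} is
\[
D(U,U'):=\sin^2\theta_1+\dots+\sin^2\theta_r=r-\tr(PP').
\]
A family of subspaces is equichordal if $D$ takes a single value $\delta\in(0,r]$ on its pairs of distinct members. We write $N_r(d,\delta)$ for the largest size of such a family. Gerzon's bound $N_r(d,\delta)\leq d(d+1)/2$ holds for all $r$ and $\delta$, see \cite{CHS}, \cite{LS}. The question treated here is how $N_r(d,\delta)$ grows when $r$ and $\delta$ are fixed and $d\to\infty$.

For $r=1$ this is the problem of Lemmens and Seidel \cite{LS} on equiangular lines with a fixed angle. Bukh \cite{BUKH} proved that the growth is linear. Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS} proved that the slope never exceeds $2$, and Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ} determined it. See \cite{BALLA}, \cite{GL} for later work. For $r\geq2$ attention has mostly gone to optimal packings, where $\delta$ changes with $d$, see e.g.\ \cite{CHRSS}, \cite{CKM}, \cite{FJMW}. The extremal function itself was considered by Balla and Sudakov \cite{BS}, who noted that its maximum over $\delta$ has order $d^2$ by de Caen's construction \cite{DC}. Bounds for several distances appear in \cite{WY}. We know of no earlier improvement on Gerzon's bound for $r\geq 2$, a fixed $\delta<r$, and large $d$. The largest families of subspaces of fixed dimension that we know from the literature have $(1/4+o(1))d^2$ members. They arise by viewing the complex equiangular lines of a Singer difference set \cite{KONIG} as real planes.

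The paper is organized in the following way. In Section~\ref{sec2} we construct quadratically many subspaces for every $\delta\in\{1,\dots,r-1\}$. For $\delta=1$ the leading constant is $2(r-1)^2/(2r-1)^2$ in infinitely many dimensions. This exceeds $1/4$ for every $r\geq3$, and tends to Gerzon's constant $1/2$. In Section~\ref{sec3} we construct linear families whose slope becomes large as $\delta$ approaches an integer. In Section~\ref{sec4} we prove upper bounds of matching order, and collect everything in our main result, Theorem~\ref{MAIN}. The exact constants are not determined, and Section~\ref{sec5} lists some questions about them.

Table~\ref{TABLE} summarizes the answer. Throughout the paper, for a nonintegral $\delta$ we set
\begin{equation}\label{BETA}
\beta:=\sqrt{\lceil\delta\rceil-\delta}\in(0,1).
\end{equation}
\begin{table}[htbp]
\centering
\caption{The size of $N_r(d,\delta)$ for $r\geq2$ and $d\geq d_0(r,\delta)$, up to factors depending only on $r$}\label{TABLE}
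\begin{tabular}{ccccc}
\toprule
$\delta$ & $(0,1)$ & $\{1,\dots,r-1\}$ & $(1,r)\setminus\mathbb{Z}$ & $r$\\
\midrule
$N_r(d,\delta)$ & $d$ & $d^2$ & $d/(\beta(1-\beta))$ & $d$\\
\bottomrule
\end{tabular}
\end{table}

\section{Constructions at integral distances}\label{sec2}
In this section we build equichordal families of quadratic size from mutually unbiased bases. We use $I$ and $J$ for the identity and the all-one matrix. Note that $N_r(d,\delta)$ is nondecreasing in $d$.

We start with a standard observation.
\begin{lemma}[Direct sums]\label{SUM}
Let $U,U'\subseteq\mathbb{R}^d$ have equal dimensions, and let $V,V'\subseteq\mathbb{R}^{\ell}$ have equal dimensions. Then
\[
D(U\oplus V,U'\oplus V')=D(U,U')+D(V,V').
\]
In particular, $N_{r+1}(d+1,\delta)\geq N_r(d,\delta)$.
\end{lemma}
\begin{proof}
The projections onto the direct sums are block diagonal, so the traces add. For the last claim take $V=V'=\mathbb{R}$.
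\end{proof}

Let $t\geq1$ and $q:=4^t$. A Kerdock set consists of $q/2$ quadratic forms $f_1,\dots,f_{q/2}$ on $\mathbb{F}_2^{2t}$ such that the sum of any two is nondegenerate. Such sets exist for every $t$. The $q^2/2$ vectors
\begin{equation}\label{KERDOCK}
x_{a,u}:=q^{-1/2}\bigl[(-1)^{f_a(w)+u\cdot w}\bigr]_{w\in\mathbb{F}_2^{2t}}\in\mathbb{R}^q,\qquad a\in\{1,\dots,q/2\},\ u\in\mathbb{F}_2^{2t},
\end{equation}
then form $q/2$ mutually unbiased bases \cite{CCKS}, \cite{CS}. That is, the vectors with a common index $a$ are orthonormal, and $\langle x_{a,u},x_{a',u'}\rangle=\pm q^{-1/2}$ whenever $a\neq a'$. Hence the lines $\mathbb{R}x_{a,u}$ have squared distance $1$ within a basis, and $1-1/q$ otherwise.

De Caen's equiangular lines \cite{DC} are obtained by appending to each of these vectors some coordinates that depend only on its basis, see \cite{GKMS}, \cite{JW}. We use the same idea, but add a direct summand instead. This leaves the larger of the two distances unchanged.
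\begin{proposition}[Lifting]\label{LIFT}
Let $k\geq1$ be an integer, and assume that $N_h(\ell,k/q)\geq q/2$. Then $N_{k+h}(kq+\ell,k)\geq q^2/2$.
\end{proposition}
\begin{proof}
Let $V_1,\dots,V_{q/2}\subseteq\mathbb{R}^\ell$ be $h$-dimensional subspaces at squared distance $k/q$, and set $U_{a,u}:=(\mathbb{R}x_{a,u})^{\oplus k}\oplus V_a$. By Lemma~\ref{SUM}, two distinct members $U_{a,u}$ and $U_{a',u'}$ have squared distance $k+0$ if $a=a'$, and $k(1-1/q)+k/q=k$ if $a\neq a'$.
\end{proof}
\begin{theorem}\label{QUAD}
Let $r\geq2$ and $\delta\in\{1,\dots,r-1\}$. Then
\[
\liminf_{d\to\infty}\frac{N_r(d,\delta)}{d^2}\geq\frac{1}{8(2\delta+1)^2}.
\]
\end{theorem}
\begin{proof}
Let $q>\delta$. There are $q/2$ unit vectors in $\mathbb{R}^{q/2}$ with all pairwise inner products equal to $\sqrt{1-\delta/q}$, so $N_1(q/2,\delta/q)\geq q/2$. Proposition~\ref{LIFT} and Lemma~\ref{SUM} give $N_r(d,\delta)\geq q^2/2$ whenever $d\geq(\delta+1/2)q+r$. The largest admissible power of $4$ satisfies $q>(d-r)/(4\delta+2)$, and the claim follows.
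\end{proof}

The summands $V_a$ are very close to each other. Such subspaces can be packed more economically when their dimension is larger than $1$.
\begin{lemma}\label{CLOSE}
Let $h,\ell\geq1$ be integers, and let $0<\eta\leq1/\max\{2,h,\ell\}$. Then $N_h(h+\ell,\eta)\geq h\ell$.
\end{lemma}
\begin{proof}
For $y\in[0,\eta]$ put $\gamma:=-y/(2-y)$, so that $|\gamma|\leq\min\{\eta,1/3\}$. The continuous function $2y(1-\gamma^2)$ vanishes at $y=0$ and exceeds $\eta$ at $y=\eta$. Choose $y$ so that it equals $\eta$. The matrices $(1-\gamma)I+\gamma J$ of orders $h$ and $\ell$ are positive semidefinite. Hence there are unit vectors $e_1,\dots,e_h\in\mathbb{R}^h$ with pairwise inner products $\gamma$, and likewise $b_1,\dots,b_\ell\in\mathbb{R}^\ell$.

For $e\in\{e_1,\dots,e_h\}$ and $b\in\{b_1,\dots,b_\ell\}$, let $V(e,b)\subseteq\mathbb{R}^h\oplus\mathbb{R}^\ell$ be spanned by $\mathbb{R}^h\cap e^\perp$ and the vector $\sqrt{1-y}\,e+\sqrt y\,b$. If $P_0$ is the projection onto $\mathbb{R}^h$, then the projection onto $V(e,b)$ is
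\[
P_0+y(bb^T-ee^T)+\sqrt{y(1-y)}\,(eb^T+be^T).
\]
Writing $\xi:=\langle e,e'\rangle$ and $\zeta:=\langle b,b'\rangle$, we obtain
\[
D(V(e,b),V(e',b'))=2y-y\varphi(\xi,\zeta),\qquad \varphi(\xi,\zeta):=y(\xi^2+\zeta^2)+2(1-y)\xi\zeta.
\]
For distinct pairs we have $(\xi,\zeta)\in\{(1,\gamma),(\gamma,1),(\gamma,\gamma)\}$. Now $\varphi$ is symmetric, $\varphi(\gamma,\gamma)=2\gamma^2$, and
\[
\varphi(1,\gamma)-\varphi(\gamma,\gamma)=(1-\gamma)(y+(2-y)\gamma)=0.
\]
So all squared distances equal $2y(1-\gamma^2)=\eta$.
\end{proof}
\begin{theorem}\label{GERZON}
Let $r\geq2$, let $q=4^t\geq r$, and let $d:=q+r-1+\lceil q/(2r-2)\rceil$. Then $N_r(d,1)\geq q^2/2$. Consequently,
\[
\frac{2(r-1)^2}{(2r-1)^2}\leq\limsup_{d\to\infty}\frac{N_r(d,1)}{d^2}\leq\frac12.
\]
\end{theorem}
\begin{proof}
Use Lemma~\ref{CLOSE} with $h=r-1$, $\ell=\lceil q/(2h)\rceil$ and $\eta=1/q$, and then Proposition~\ref{LIFT} with $k=1$. The upper estimate is Gerzon's bound.
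\end{proof}
\begin{remark}
For $r=3,4,5$ the lower constant is $8/25$, $18/49$, $32/81$. If $r$ tends to infinity with $q$, however slowly, and $r=o(q)$, then Theorem~\ref{GERZON} gives $(1/2-o(1))d^2$ subspaces. The families of \cite{CHRSS} meet Gerzon's bound exactly, but they have $r=(d-1)/2$.
\end{remark}

\section{Constructions at nonintegral distances}\label{sec3}
In this section $\delta\in(1,r)$ is not an integer. We put $k:=\lfloor\delta\rfloor\geq1$, so that $\delta=k+1-\beta^2$ by \eqref{BETA}.

\subsection{Reduction to a pair of Gram matrices}
Our subspaces will again be direct sums of lines. Two line systems are needed, and the irregularities in their angles have to cancel.
\begin{lemma}\label{PAIR}
Let $G$ and $Z$ be positive semidefinite matrices of order $n$ with unit diagonal, such that
\begin{equation}\label{ELLIPSE}
G_{ij}^2+kZ_{ij}^2=\beta^2\qquad\text{for all } i\neq j.
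\end{equation}
Then $N_r(d,\delta)\geq n$ for every $d\geq\rank G+k\rank Z+r$.
\end{lemma}
\begin{proof}
Choose unit vectors $v_i\in\mathbb{R}^{\rank G}$ and $z_i\in\mathbb{R}^{\rank Z}$ with Gram matrices $G$ and $Z$. By Lemma~\ref{SUM}, the subspaces $\mathbb{R}v_i\oplus(\mathbb{R}z_i)^{\oplus k}\oplus\mathbb{R}^{r-k-1}$ have squared distances $(1-G_{ij}^2)+k(1-Z_{ij}^2)=\delta$.
\end{proof}

We take $Z$ to be a perturbation of the Gram matrix $K$ of the vectors \eqref{KERDOCK}. Between different bases $K$ has only two values. This allows us to satisfy \eqref{ELLIPSE} exactly by corrections that are constant on blocks, and therefore have small rank.

\subsection{The construction}
Let $m$ be the largest power of $2$ with $m\beta(1-\beta)<k$, and let $\alpha:=m(1-\beta)$. Then
\begin{equation}\label{PARAM}
m\geq\frac{k}{2\beta(1-\beta)}\geq2,\qquad \alpha\beta<k.
\end{equation}
These numbers stay fixed while $q=4^t\to\infty$, and implied constants may depend on them. All matrices below have order $n:=q^2/2$, and are indexed by the vectors \eqref{KERDOCK}.

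Fix a subspace $S\subseteq\mathbb{F}_2^{2t}$ of index $m$, and let $\Pi$ be the projection of $\mathbb{R}^q$ onto the coordinates in $S$. We split each basis into cells $\{x_{a,u}\colon u\in u_0+S^\perp\}$ of size $m$. Let $X$ be the Gram matrix of the vectors $\Pi x_{a,u}$. Let $R$ and $C$ be the $\{0,1\}$-matrices of the relations `same basis' and `same cell', both with unit diagonal. Both are positive semidefinite. We call a symmetric matrix cellular if its $(i,j)$ entry depends only on the cells of $i$ and $j$.
\begin{lemma}\label{XLEMMA}
The matrix $X$ is cellular, $\rank X\leq q/m$, and both $X$ and $K-X$ are positive semidefinite. If $i$ and $j$ are in the same basis, then $X_{ij}=C_{ij}/m$. Otherwise $|X_{ij}|\leq q^{-1/2}$.
\end{lemma}
\begin{proof}
We have $|S|=q/m$, and $K-X$ is the Gram matrix of the vectors $(I-\Pi)x_{a,u}$. The mean of $(-1)^{v\cdot w}$ over $v\in S^\perp$ is $1$ for $w\in S$ and $0$ otherwise. Hence $\Pi x_{a,u}$ is the mean of the vectors in the cell of $x_{a,u}$, and $X$ is cellular. Since $\langle\Pi x,\Pi x'\rangle=\langle\Pi x,x'\rangle$, the entry $X_{ij}$ is the mean of $K_{i'j}$ over all $i'$ in the cell of $i$. This gives the last two claims.
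\end{proof}
\begin{lemma}\label{CELL}
A cellular matrix $E$ has rank at most $n/m$. If its entries are at most $\eta$ in absolute value, then $E+\kappa C$ is positive semidefinite for every $\kappa\geq\eta n/m$.
\end{lemma}
\begin{proof}
Let $L$ be the $n\times(n/m)$ incidence matrix of vectors and cells. Then $C=LL^T$ and $E=LE_0L^T$, where $E_0$ is symmetric of order $n/m$ and has the same entries as $E$. The eigenvalues of $E_0$ are at most $\eta n/m$ in absolute value.
\end{proof}

For large $q$ and $|x|\leq q^{-1/2}$ we define
\[
g(x):=\sqrt{\frac{\beta^2}{1+\alpha^2x^2/k}-\frac kq}.
\]
The right hand side is a real analytic function of $(x^2,1/q)$ near $(0,0)$. Therefore
\begin{equation}\label{TAYLOR}
g(x)=g_0-g_1x^2+g_2x^4+O(x^6)
\end{equation}
uniformly in $q$. The coefficients depend on $q$. They satisfy $0<g_0<\beta$ and, as $q\to\infty$,
\begin{equation}\label{LIMITS}
g_0\to\beta,\qquad g_1\to\frac{\beta\alpha^2}{2k},\qquad g_2\to\frac{3\beta\alpha^4}{8k^2}.
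\end{equation}
Let $G$ and $Z$ have unit diagonal. For distinct $i,j$ in the same basis put $G_{ij}:=\beta$ and $Z_{ij}:=0$. For $i,j$ in different bases put
\[
G_{ij}:=g(X_{ij})+\alpha X_{ij}K_{ij},\qquad Z_{ij}:=K_{ij}-\frac\alpha kX_{ij}\,g(X_{ij}).
\]
\begin{proposition}\label{KEY}
For all sufficiently large $q$, the matrices $G$ and $Z$ satisfy \eqref{ELLIPSE} and are positive semidefinite. Moreover, $\rank G\leq3n/m$ and $\rank Z\leq q+n/m$.
\end{proposition}
\begin{proof}
Within a basis \eqref{ELLIPSE} is clear. For different bases write $x:=X_{ij}$, and recall that $K_{ij}^2=1/q$. The terms linear in $K_{ij}$ cancel, leaving
\[
G_{ij}^2+kZ_{ij}^2=\Bigl(g(x)^2+\frac kq\Bigr)\Bigl(1+\frac{\alpha^2x^2}{k}\Bigr)=\beta^2.
\]

Next we bound the ranks. Let $\circ$ denote the entrywise product, and $X^{\circ s}$ the entrywise power. Within a basis $\alpha X\circ K$ equals $(1-\beta)I$. So $G-\alpha X\circ K$ has entries $\beta$ within a basis and $g(X_{ij})$ elsewhere, and is cellular. The matrix $Z-K$ vanishes within a basis and is cellular as well. Since $\rank(X\circ K)\leq\rank X\cdot\rank K\leq q^2/m=2n/m$, both rank bounds follow from Lemma~\ref{CELL}.

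It remains to prove positivity. By \eqref{TAYLOR} and Lemma~\ref{XLEMMA},
\begin{multline*}
G=g_0J+(\beta-g_0)R+\alpha X\circ(K-X)+(\alpha-g_1)X^{\circ2}+g_2X^{\circ4}\\
{}+\Bigl(\frac{g_1}{m^2}-\frac{g_2}{m^4}\Bigr)C+E,
\end{multline*}
where $E$ is cellular, vanishes within each basis, and has entries $O(q^{-3})$ elsewhere. By \eqref{PARAM} and \eqref{LIMITS}, the first five coefficients are positive for large $q$. So the first five terms are positive semidefinite by the Schur product theorem. With $\omega:=(1-\beta)^2/k\in(0,1)$, the coefficient of $C$ tends to $\beta(\omega/2-3\omega^2/8)>0$. As $nq^{-3}\to0$, the sum of the last two terms is positive semidefinite for large $q$ by Lemma~\ref{CELL}.

In the same way, with $\nu_0:=\alpha g_0/k$ and $\nu_1:=\alpha g_1/k$,
\[
Z=(1-\nu_0)K+\nu_0(K-X)+\nu_1X^{\circ3}+\Bigl(\frac{\nu_0}{m}-\frac{\nu_1}{m^3}\Bigr)C+E',
\]
where $E'$ is cellular, vanishes within each basis, and has entries $O(q^{-5/2})$ elsewhere. Here $0<\nu_0<1$ by \eqref{PARAM}, and $\nu_1>0$ for large $q$. The coefficient of $C$ tends to $\beta(1-\beta)(1-\omega/2)/k>0$. As $nq^{-5/2}\to0$, Lemma~\ref{CELL} applies again.
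\end{proof}
\begin{theorem}\label{SLOPE}
Let $r\geq2$ and $\delta\in(1,r)\setminus\mathbb{Z}$. Then
\[
\limsup_{d\to\infty}\frac{N_r(d,\delta)}{d}\geq\frac1{8\beta(1-\beta)},\qquad
\liminf_{d\to\infty}\frac{N_r(d,\delta)}{d}\geq\frac1{128\beta(1-\beta)}.
\]
\end{theorem}
\begin{proof}
Let $d_t:=(k+3)n/m+kq+r$. By Lemma~\ref{PAIR} and Proposition~\ref{KEY} we have $N_r(d_t,\delta)\geq n$ for large $t$. By \eqref{PARAM},
\[
\lim_{t\to\infty}\frac{n}{d_t}=\frac{m}{k+3}\geq\frac{k}{2(k+3)\beta(1-\beta)}\geq\frac1{8\beta(1-\beta)}.
\]
The second claim follows by monotonicity in $d$, since $d_{t+1}/d_t\to16$.
\end{proof}
\begin{example}
Take $r=2$ and $\delta=2-10^{-6}$. For infinitely many $d$ there are more than $125d$ planes in $\mathbb{R}^d$ at this squared distance. So the bound $2d-2$ of \cite{BDKS}, valid for lines with any fixed angle in high dimension, does not carry over to planes. By Theorem~\ref{SLOPE}, no other constant can replace $2$.\qed
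\end{example}

\section{Upper bounds and the main result}\label{sec4}
Let $r\geq2$, and let $P_1,\dots,P_n$, $n\geq2$, be the projections onto $r$-dimensional subspaces of $\mathbb{R}^d$ with common squared distance $\delta$. In particular, $d>r$. We equip matrices with the Frobenius inner product and norm, and put $c:=r-\delta$. The Gram matrix of the $P_i$ is $\delta I+cJ$. Let $M:=\frac1n\sum_iP_i$, and choose an orthonormal basis $e_1,\dots,e_d$ in which
\[
M=\diag(\lambda_1,\dots,\lambda_d),\qquad 1\geq\lambda_1\geq\dots\geq\lambda_d\geq0,\qquad \lambda_1+\dots+\lambda_d=r.
\]

Our basic tool is Bessel's inequality for the $P_i$. For lines, projecting onto the span of these matrices is the method of Balla \cite{BALLA}.
\begin{lemma}\label{BESSEL}
For orthonormal vectors $u,v\in\mathbb{R}^d$ we have
\[
\sum_i\bigl(u^T(P_i-M)u\bigr)^2\leq\delta,\qquad \sum_i\bigl(u^T(P_i-M)v\bigr)^2\leq\frac\delta2.
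\]
\end{lemma}
\begin{proof}
The matrices $P_i-M$ have Gram matrix $\delta(I-J/n)$, whose largest eigenvalue is $\delta$. Therefore $\sum_i\langle P_i-M,Y\rangle^2\leq\delta\|Y\|^2$ for every matrix $Y$. Take $Y=uu^T$ and $Y=(uv^T+vu^T)/2$.
\end{proof}
In particular, if a superscript $(h)$ denotes the leading $h\times h$ submatrix, then
\begin{equation}\label{BLOCK}
\sum_i\|P_i^{(h)}-M^{(h)}\|^2\leq\frac{\delta h(h+1)}{2}.
\end{equation}
\begin{lemma}\label{EIGEN}
Let $\mu:=\max_{s\leq r}\lambda_s(1-\lambda_s)$ and $\sigma:=\lambda_1^2+\dots+\lambda_r^2$. Then
\[
n\mu\leq\frac{\delta(d+1)}2,\qquad |\sigma-c|\leq\sqrt{\frac{3r^5}{2n}}.
\]
\end{lemma}
\begin{proof}
Since $P_i^2=P_i$, we have $(P_i)_{ss}=\sum_{s'}(P_i)_{ss'}^2$. Summing over $i$ and using Lemma~\ref{BESSEL} gives
\[
n\lambda_s\leq n\lambda_s^2+\delta+(d-1)\delta/2,
\]
which is the first claim.

Each $P_i^{(r+1)}$ is singular. Applying $P_i^{(r+1)}-M^{(r+1)}$ to a unit vector in the kernel of $P_i^{(r+1)}$ shows that its norm is at least $\lambda_{r+1}$. By \eqref{BLOCK},
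\[
n\lambda_{r+1}^2\leq\delta(r+1)(r+2)/2\leq3r^3/2.
\]
Finally, $\|M\|^2=c+\delta/n$ and $\sum_{s>r}\lambda_s^2\leq r\lambda_{r+1}$. Hence $c-r\lambda_{r+1}\leq\sigma\leq c+\delta/n$, and the second claim follows.
\end{proof}
Thus a family of superlinear size forces each of $\lambda_1,\dots,\lambda_r$ to be close to $0$ or $1$, and then $c$ is close to an integer. The next statement makes this quantitative.
\begin{theorem}[The linear bound]\label{LINEAR}
Let $r\geq2$ and $\delta\in(0,r)\setminus\mathbb{Z}$. Let $\varepsilon:=\min\{\beta^2,1-\beta^2\}$ be the distance from $\delta$ to the nearest integer. Then for every $d$,
\[
N_r(d,\delta)\leq\max\left\{\frac{24r^5}{\varepsilon^2},\ \frac{r\delta(d+1)}{\beta(1-\beta)}\right\}.
\]
\end{theorem}
\begin{proof}
Assume that $n\geq24r^5/\varepsilon^2$, so that $|\sigma-c|\leq\varepsilon/4$. By Lemma~\ref{EIGEN} it is enough to show that
\begin{equation}\label{MU}
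\mu\geq\mu_0:=\frac{\beta(1-\beta)}{2r}.
\end{equation}
Let $s\leq r$. If $\lambda_s\leq1/2$, then $\lambda_s\leq2\mu$. If $\lambda_s>1/2$, then
\[
1-\lambda_s^2=\lambda_s(1-\lambda_s)(1+1/\lambda_s)\leq3\mu.
\]
Let $p$ be the number of indices of the second kind. Then
\[
p-3r\mu\leq\sigma\leq p+4r\mu^2.
\]
Note that $c=\lfloor c\rfloor+\beta^2$. If $p\leq\lfloor c\rfloor$, then $4r\mu^2\geq3\beta^2/4$, and so $\mu\geq\beta/(2r)$ because $r\geq2$. If $p\geq\lfloor c\rfloor+1$, then
\[
3r\mu\geq3(1-\beta^2)/4\geq3\beta(1-\beta)/2.
\]
In both cases \eqref{MU} holds.
\end{proof}
\begin{remark}
A term of order $\varepsilon^{-2}$ is needed. De Caen's construction gives at least $q^2/2$ lines with cosine $1/(\sqrt q+1)$ in dimension $O(q)$. After adding a common summand we have $\varepsilon\sim1/q$, while the second term of the maximum is only $O_r(q^{3/2})$.
\end{remark}

For $\delta<1$ the factor $1/(\beta(1-\beta))$ can be removed. The last step of the proof is Rosenfeld's comparison of the traces of a matrix and of its cube \cite{ROS}, which was used in the presence of one exceptional eigenvalue by Polyanskii \cite{POL}.
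\begin{theorem}[Small distances]\label{SMALL}
Let $r\geq2$ and $0<\delta<1$. Then $N_r(d,\delta)\leq2rd+O_{r,\delta}(1)$.
\end{theorem}
\begin{proof}
We may assume that $n$ is so large in terms of $r$ and $\delta$ that \eqref{MU} holds and $|\sigma-c|\leq\min\{\varepsilon/4,\mu_0/2\}$. Since $c=r-1+\beta^2$, we have $\lambda_r^2\geq\sigma-(r-1)\geq3\beta^2/4$, and so $\lambda_r>\beta/2$. Write
\[
P_i=\begin{bmatrix}A_i&B_i^T\\B_i&T_i\end{bmatrix},\qquad A_i=P_i^{(r)},\qquad \Lambda:=M^{(r)}.
\]
From $\|P_i\|^2=r$ and $A_i=A_i^2+B_i^TB_i$ we get
\[
\Delta_i:=\delta-\|T_i\|^2=2\tr A_i-\|A_i\|^2-c.
\]
If $A_i$ is replaced by $\Lambda$, then the right hand side becomes $2\tr(\Lambda-\Lambda^2)+\sigma-c\geq3\mu_0/2$. Hence there is an $\eta>0$, depending only on $r$ and $\delta$, such that $\|A_i-\Lambda\|\leq\eta$ implies
\begin{equation}\label{GOOD}
\Delta_i\geq\mu_0,\qquad A_i\succeq(\beta/4)I,
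\end{equation}
where $\succeq$ is the positive semidefinite order. By \eqref{BLOCK}, all but $O_{r,\delta}(1)$ indices satisfy \eqref{GOOD}. From now on we keep only these, and denote their number by $n'$.

As $\rank P_i=\rank A_i=r$, we have $T_i=B_iA_i^{-1}B_i^T\preceq(4/\beta)B_iB_i^T$. For a unit vector $u$ orthogonal to $e_1,\dots,e_r$, Lemma~\ref{BESSEL} gives
\[
\sum_i\sum_{s\leq r}(u^TP_ie_s)^2\leq r\delta/2.
\]
So $\sum_iB_iB_i^T\preceq(r/2)I$, and therefore $\sum_iT_i\preceq(2r/\beta)I$. The $T_i$ are positive semidefinite with trace at most $r$. Consequently their Gram matrix $F:=[\langle T_i,T_j\rangle]$ has nonnegative entries, and row sums at most $2r^2/\beta$. Furthermore,
\[
\delta I-F=\bigl[\langle A_i,A_j\rangle+2\langle B_i,B_j\rangle\bigr]-cJ.
\]
The first matrix on the right is positive semidefinite of rank at most $r^2+r(d-r)=rd$. So $\delta I-F$ has rank at most $rd+1$, and at most one negative eigenvalue.

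Let $\Delta:=\diag(\Delta_i)$, which is the diagonal part of $\delta I-F$, and let
\[
W:=I-\Delta^{-1/2}(\delta I-F)\Delta^{-1/2}.
\]
This matrix is symmetric. It has zero diagonal, nonnegative entries, and row sums at most $\rho:=2r^2/(\beta\mu_0)$. By Sylvester's law of inertia, at least $n'-rd-1$ of its eigenvalues equal $1$, and at most one exceeds $1$. No eigenvalue exceeds $\rho$. The polynomial
\[
\psi(x):=(1+x)^2(2-x)=2+3x-x^3
\]
is nonnegative for $x\leq1$, equals $4$ at $x=1$, and is at least $-\rho^3$ on $[1,\rho]$. Since $\tr W=0$ and $\tr W^3\geq0$,
\[
4(n'-rd-1)-\rho^3\leq\tr\psi(W)\leq2n'.
\]
Thus $n'\leq2rd+2+\rho^3/2$.
\end{proof}

We can now state the complete answer.
\begin{theorem}\label{MAIN}
Let $r\geq2$ and $0<\delta\leq r$ be fixed, and let $d\to\infty$.
\begin{enumerate}
\item If $\delta\in\{1,\dots,r-1\}$, then
\[
\frac{(1-o(1))\,d^2}{8(2\delta+1)^2}\leq N_r(d,\delta)\leq\frac{d(d+1)}2.
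\]
\item If $\delta\in(1,r)\setminus\mathbb{Z}$ and $\beta=\sqrt{\lceil\delta\rceil-\delta}$, then
\[
\frac{(1-o(1))\,d}{128\,\beta(1-\beta)}\leq N_r(d,\delta)\leq\frac{(1+o(1))\,r\delta d}{\beta(1-\beta)}.
\]
\item If $\delta<1$, then $d-r+1\leq N_r(d,\delta)\leq2rd+O(1)$.
\item If $\delta=r$, then $N_r(d,\delta)=\lfloor d/r\rfloor$.
\end{enumerate}
In particular, $N_r(d,\delta)$ is superlinear in $d$ if and only if $\delta\in\{1,\dots,r-1\}$.
\end{theorem}
\begin{proof}
The first part is Theorem~\ref{QUAD} together with Gerzon's bound. The second part combines Theorems~\ref{SLOPE} and~\ref{LINEAR}. In the third part the upper bound is Theorem~\ref{SMALL}. For the lower bound, take the lines spanned by $d-r+1$ unit vectors in $\mathbb{R}^{d-r+1}$ with pairwise inner products $\sqrt{1-\delta}$, and use Lemma~\ref{SUM}. In the last part the subspaces are mutually orthogonal.
\end{proof}

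\section{Open problems}\label{sec5}
The constants in Theorems~\ref{GERZON} and~\ref{MAIN} lead to the following questions.
\begin{problem}[Cf.~\cite{JTYZZ}]
Let $r\geq2$ and $\delta\notin\mathbb{Z}$. Decide whether $N_r(d,\delta)/d$ converges as $d\to\infty$.
\end{problem}
The factor $16$ between the two estimates of Theorem~\ref{SLOPE} comes from the restriction of \eqref{KERDOCK} to dimensions $4^t$.
\begin{problem}
Find the correct dependence on $r$ in the second and third parts of Theorem~\ref{MAIN}.
\end{problem}
\begin{problem}[Cf.~Theorem~\ref{GERZON}]
Decide whether $\limsup_{d\to\infty}N_r(d,1)/d^2=1/2$ for some fixed $r$.
\end{problem}

\end{document}
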